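\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{koro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MA}{MA}

\begin{document}

\title{Local extensions of translation invariant valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

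\begin{abstract}
\noindent Weil proved that local functionals on convex bodies in $\R^d$ are continuous, translation invariant valuations, and he asked whether the converse is true. We answer this question for each dimension $d$ and each degree of homogeneity $j$. All such valuations are local if $j\in\{0,1,d-1,d\}$. For $2\le j\le d-2$, the local ones form a dense subspace of first category, in the even as well as in the odd case. Hence the converse holds if and only if $d\le 3$.
\end{abstract}

\section{Introduction}

The intrinsic volumes of a convex body are the total masses of its curvature measures. With this example in mind, Weil \cite{W1,W2} called a functional on convex bodies {\it local} if it is the total mass of a translation covariant, locally determined and weakly continuous kernel. Such kernels satisfy translative integral formulas, and they are needed for the densities of non-stationary Boolean models (see \cite[Section 11.1]{SW}). The basic result of \cite{W2}, which is related to earlier work of Kiderlen and Weil \cite{KW}, states that a local functional splits into homogeneous local parts and is automatically a valuation. Whether, conversely, every continuous and translation invariant valuation is local was left open in \cite[Sections 1 and 3]{W2}.

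The answer is positive in the degrees $0$, $d-1$ and $d$, by classical theorems of Hadwiger and McMullen. It is also positive for strongly flag continuous valuations \cite{HHW,W2}, and for smooth valuations, which are integrals over the normal cycle. Recently, Schuhmacher and Wannerer \cite{SchW} studied Weil's kernels under the name of translation invariant curvature measures. They topologized the space of kernels and, in the degrees $0$ and $d-2$, proved that the even and the odd kernels of total mass zero form irreducible representations of the general linear group. Knoerr developed parallel theories for local functionals on convex functions \cite{Kn1} and for area measures \cite{Kn2}. As far as we know, Weil's question has remained open for all $d\ge3$.

In this paper, we settle it in all dimensions and degrees. In degree one, the Hahn--Banach theorem shows that every valuation is local. In the degrees $2,\dots,d-2$, most valuations are not. The essential case is that of degree two in $\R^4$. There we construct a bounded family of valuations whose local extensions cannot be chosen with bounded total variation. The construction is an iteration over widely separated scales, in the spirit of Ornstein's non-inequality \cite{Or}. The Aleksandrov--Fenchel inequalities keep the valuations bounded, and a discrete version of Knothe's map \cite{Kno} makes it possible to repeat the step.

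The result is stated in Section 2, and its positive part is proved in Section 3. Section 4 gives a lower bound for the variation of local extensions, and Section 5 contains the construction. In Section 6 we complete the proof and comment on mixed volumes. Three elementary lemmas are collected in an appendix.

\section{Definitions and main result}

We use \cite{S} as a general reference. Let $\cK=\cK^d$ be the space of convex bodies (non-empty compact convex sets) in $\R^d$ with the Hausdorff metric. We write $B^d$ for the unit ball, $h_K$ for the support function, $V_j$ for the intrinsic volumes and $V(\cdot,\dots,\cdot)$ for the mixed volume. If $F$ is a $j$-face of a polytope $P$, then $\lambda_F$ is the $j$-dimensional Lebesgue measure on $F$, and $n(P,F)$ is the set of outer unit normals of $P$ at $F$.

A {\it local extension} of $\varphi:\cK\to\R$ assigns to each $K\in\cK$ a finite signed Borel measure $\Phi(K,\cdot)$ on $\R^d$ such that
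\begin{itemize}
\item $\Phi(K,\R^d)=\varphi(K)$,
\item $\Phi(K+x,\beta+x)=\Phi(K,\beta)$ for all $x\in\R^d$ and all Borel sets $\beta$,
\item $\Phi(K,\cdot)$ and $\Phi(M,\cdot)$ agree on each open set $U$ with $K\cap U=M\cap U$,
\item $K\mapsto\Phi(K,\cdot)$ is weakly continuous.
\end{itemize}
The measurability of $K\mapsto\Phi(K,\beta)$, which is also required in \cite{W2}, follows from the last condition (see \cite{SchW}). We call $\varphi$ {\it local} if it has a local extension. A {\it standard functional} is a continuous, translation invariant valuation $\varphi:\cK\to\R$.

We shall use the following facts from \cite[Section 2]{W2}. A local functional is a standard functional. If it is $j$-homogeneous, then it has a local extension with $\Phi(\alpha K,\alpha\beta)=\alpha^j\Phi(K,\beta)$ for $\alpha>0$. For $j<d$ and polytopes $P$, such an extension has the form
\begin{equation}\label{poly}
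\Phi(P,\cdot)=\sum_{\dim F=j}f_j(n(P,F))\,\lambda_F ,
\end{equation}
where $f_j$ is a simple additive function on spherical polytopes of dimension at most $d-j-1$.

Let $\Val_j=\Val_j(\R^d)$ be the space of $j$-homogeneous standard functionals, and let $\Val_j^+$, $\Val_j^-$ be the subspaces of even and odd ones. Let $\Curv_j$ be the space of all $j$-homogeneous local extensions. We use the norms
$$
\|\varphi\|=\sup_{K\subset B^d}|\varphi(K)|,\qquad \|\Phi\|=\sup_{K\subset B^d}|\Phi|(K,\R^d),
$$
where $|\Phi|(K,\cdot)$ is the total variation measure. The second supremum is finite by the uniform boundedness principle. Both spaces are Banach spaces, since their defining properties are preserved under limits in norm (compare \cite{SchW}). The total mass defines a bounded linear map $\Curv_j\to\Val_j$.

Our main result describes when this map is onto.

\begin{theorem}\label{main}
Let $d\ge1$ and $j\in\{0,\dots,d\}$.

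{\rm (a)} If $j\in\{0,1,d-1,d\}$, then every $\varphi\in\Val_j(\R^d)$ is local.

{\rm (b)} If $2\le j\le d-2$, then in each of the Banach spaces $\Val_j^+(\R^d)$ and $\Val_j^-(\R^d)$ the local functionals form a dense subspace of first category. In particular, both spaces contain functionals which have no local extension.
\end{theorem}

By McMullen's decomposition (see \cite[Section 6.3]{S}), every standard functional is a sum of homogeneous ones. Thus we obtain the answer to Weil's question.

\begin{koro}
The local functionals on $\cK^d$ coincide with the standard functionals if and only if $d\le3$.
\end{koro}

\section{Functionals of degree one}

In this section, we prove Theorem \ref{main}(a). The space $\Val_0$ is spanned by $V_0$ and, by Hadwiger's theorem, $\Val_d$ is spanned by $V_d$. Both functionals are local. By \cite{McM}, each $\varphi\in\Val_{d-1}$ is the integral of a continuous function with respect to the surface area measure. The corresponding support measure then gives a local extension, as in \cite[Section 3]{W2}. It remains to treat $j=1$.

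\begin{prop}
For $d\ge2$, each $\varphi\in\Val_1$ has a local extension $\Phi\in\Curv_1$ with $\|\Phi\|\le2V_1(B^d)\|\varphi\|$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the space of continuous maps $W$ which assign to each $\nu\in S^{d-1}$ a symmetric endomorphism of $\nu^\perp$. We write $A:W=\tr(AW)$. For $h\in C^\infty(S^{d-1})$, let $R_h(\nu)$ be the Hessian of the $1$-homogeneous extension of $h$, restricted to $\nu^\perp$. Then $h$ is a support function if and only if $R_h\ge0$, and $h$ is linear if and only if $R_h=0$. Call $K$ {\it smooth} if $h_K\in C^\infty(S^{d-1})$ and $R_K:=R_{h_K}>0$. Since $V_1$ is Minkowski linear,
$$
p(W)=\inf\{V_1(K): K\text{ smooth},\ -R_K\le W\le R_K\}
$$
is a seminorm on $\mathcal S$. It is rotation invariant and bounded by a multiple of the maximum norm.

The functional $\varphi$ is Minkowski additive (see \cite[Section 6.3]{S}) and translation invariant. Hence there is a linear functional $\ell$ on $\{R_h:h\in C^\infty(S^{d-1})\}$ with $\ell(R_K)=\varphi(K)$ whenever $h_K\in C^\infty(S^{d-1})$. If $-R_K\le R_h\le R_K$, then $h_K\pm h$ are the support functions of bodies $K_\pm$ with $K_++K_-=2K$. As $|\varphi(M)|\le\|\varphi\|\diam M\le\|\varphi\|V_1(M)$ for all $M\in\cK$, we get
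$$
|\ell(R_h)|=\tfrac12|\varphi(K_+)-\varphi(K_-)|\le\|\varphi\|V_1(K).
$$
By the Hahn--Banach theorem, $\ell$ extends to $\mathcal S$ with $|\ell|\le\|\varphi\|\,p$.

Let $\rho$ be a smooth probability density on $SO_d$, and put $\varphi_\rho(K)=\int\varphi(\vartheta K)\rho(\vartheta)\,d\vartheta$. The functional $\ell$ is given by a tensor-valued measure on the sphere, on which $SO_d$ acts transitively. Therefore
$$
\int_{SO_d}\ell(\vartheta W)\rho(\vartheta)\,d\vartheta=\int_{S^{d-1}}A:W\,d\nu,\qquad W\in\mathcal S,
$$
with a smooth $A\in\mathcal S$. We insert $W=R_K$, and also $W=\gamma R_K$ with a continuous function $|\gamma|\le1$. For smooth $K$, this gives
\begin{equation}\label{degone}
\int_{S^{d-1}}A:R_K\,d\nu=\varphi_\rho(K),\qquad\int_{S^{d-1}}|A:R_K|\,d\nu\le\|\varphi\|V_1(K).
\end{equation}

On $\R^d\times S^{d-1}$, consider the smooth, translation invariant $(d-1)$-form
$$
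\omega=\sum_{k,l=1}^{d-1}\langle A(\nu)e_k,e_l\rangle\,\langle dx,e_k\rangle\wedge\iota_{e_l}\sigma ,
$$
where $\sigma$ is the volume form of the sphere and $e_1,\dots,e_{d-1}$ is any orthonormal basis of $\nu^\perp$. Let $\Psi(K,\beta)$ be the integral of $\omega$ over the part of the normal cycle $\Nor K$ lying in $\beta\times S^{d-1}$. Every such kernel is translation covariant, locally determined and weakly continuous (see \cite{AF} or \cite[Section 2.1]{SchW}). For smooth $K$, the normal cycle is parametrized by $\nu\mapsto(\nabla h_K(\nu),\nu)$, and $\omega$ pulls back to $(A:R_K)\sigma$. Smooth bodies are dense, and the total variation is weakly lower semicontinuous. So \eqref{degone} shows that $\Psi\in\Curv_1$ is a local extension of $\varphi_\rho$ with $\|\Psi\|\le V_1(B^d)\|\varphi\|$.

Since $\varphi$ is uniformly continuous on $\{K\subset B^d\}$, we can choose $\rho$ with $\|\varphi-\varphi_\rho\|\le\|\varphi\|/2$. We repeat the argument with $\varphi-\varphi_\rho$, and so on. The resulting kernels form an absolutely convergent series in $\Curv_1$, whose sum is the required extension.
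\end{proof}

\section{A necessary condition in dimension four}

Here and in Section 5, we describe bodies in $\R^4$ by convex functions on $\R^3$. We put $Q=[-\frac12,\frac12]^3$. Matrices $X,Z,A,W$ are symmetric of size $3$, and $\|\cdot\|$ is the operator norm. We denote the cofactor matrix by $\cof X$ and put
$$
\cof(X,Z)=\cof(X+Z)-\cof X-\cof Z .
$$
This expression is bilinear, and positive semidefinite for $X,Z\ge0$. Thus $\cof$ is monotone and superadditive on positive semidefinite matrices.

All convex functions $u$ are finite on $\R^3$, and convergence is locally uniform. We write $\partial u\subset K$ if all subgradients of $u$ lie in the convex body $K$. If this holds only at the points of $Q$, we can enforce it everywhere without changing $u$ on $Q$, by passing to the supremum of the supporting affine functions at points of $Q$.

The Aleksandrov Hessian $\nabla^2u$ exists almost everywhere, and it is almost everywhere the limit of the Hessians of the mollifications of $u$ (see \cite[Chapter 6]{EG}). The Monge--Amp\`ere measure $\MA(u)$ assigns to a Borel set $\beta$ the volume of $\partial u(\beta)$. It depends continuously on $u$, with respect to test functions of compact support, and its absolutely continuous part has the density $\det\nabla^2u$ (see \cite[Section 4]{McC}). The mixed Monge--Amp\`ere measures of $u$, $u$ and a quadratic form define a matrix-valued measure $Y_u$. It is locally determined, depends continuously on $u$ in the same sense, and equals $\cof(\nabla^2u)\,dx$ for smooth $u$ (see \cite{Al19,PR}).

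We call $u$ {\it polyhedral} if it is the maximum of finitely many affine functions. An {\it edge} $e$ of $u$ is a one-dimensional cell of the associated subdivision of $\R^3$. It has a unit direction $\tau_e$ and the {\it weight} $w_e=V_2(\partial u(x))$, where $x$ is in the relative interior of $e$. With $\lambda_e$ denoting length measure on $e$, we have
\begin{equation}\label{edges}
Y_u=\sum_e w_e\,\tau_e\tau_e^T\,\lambda_e .
\end{equation}
Indeed, for a unit vector $\nu$ and almost every $t$, the mixed Monge--Amp\`ere measure of $u$, $u$ and $\frac12|\langle\nu,\cdot\rangle-t|$ consists of masses $\frac13w_e|\langle\tau_e,\nu\rangle|$ at the points where the edges cross the plane $\langle\nu,\cdot\rangle=t$. Integration over $t$ gives \eqref{edges}.

A {\it field} is a smooth map from $\R^3$ to the symmetric matrices with support in the interior of $Q$. For a field $A$ and $K\in\cK^4$, we define
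$$
\varphi_A(u)=\int A:dY_u,\qquad u_K(x)=h_K(x,1),\qquad\psi_A^\pm(K)=\varphi_A(u_K)\pm\varphi_A(u_{-K}).
$$
The functional $\varphi_A$ is a continuous, $2$-homogeneous valuation on convex functions, invariant under the addition of affine functions, and $\psi_A^\pm\in\Val_2^\pm(\R^4)$ (see \cite{Al19}).

Let $\cW$ be the linear span of the fields $\cof(X,\nabla^2v)$, where $X$ is a constant matrix and $v$ is a smooth function with support in the interior of $Q$. We call $W\in\cW$ {\it admissible} if there is a convex function $u$ with
$$
\partial u\subset Q,\qquad-\cof\nabla^2u\le W\le\cof\nabla^2u\quad\text{almost everywhere in }Q,
$$
and we put
$$
L(A)=\sup\Big\{\int A:W\,dx\ :\ W\text{ admissible}\Big\}.
$$

\begin{prop}\label{necessary}
There is an absolute constant $c$ such that $L(A)\le c\|\Phi\|$ whenever $A$ is a field and $\Phi\in\Curv_2(\R^4)$ is a local extension of $\psi_A^+$ or of $\psi_A^-$.
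\end{prop}

\begin{proof}
{\it Step 1: A function of segments.} For a segment $e=[y,z]\subset\R^3$, let $\hat e\subset S^3$ be the arc spanned by $(y,1)$ and $(z,1)$. Let $J_e>0$ be the factor by which the projection $\R^4\to\R^3$ multiplies areas in the plane $\hat e^\perp$. With $f_2$ from \eqref{poly}, put $f(e)=f_2(\hat e)/J_e$. Then $f$ is additive along each line.

Moreover, $f$ is continuous in $(y,z)$, for $y\ne z$. To see this, complete $n_1=(y,1)$, $n_2=(z,1)$ by locally fixed vectors $n_3,n_4$ to a basis. The parallelotope $\{p:-1\le\langle p,n_k\rangle\le0,\ k=1,\dots,4\}$ depends continuously on $(y,z)$ and has a $2$-face with normal arc $\hat e$. Now apply \eqref{poly} and the weak continuity of $\Phi$ to a test function supported near the centre of this face.

If $u(x)=\max_k(\langle p_k,x\rangle+b_k)$, then $u=u_P$ for $P=\conv\{(p_k,b_k)\}$. A bounded edge $e$ of $u$ corresponds to a $2$-face $F$ of $P$ with $n(P,F)=\hat e$, and $f_2(\hat e)V_2(F)=w_ef(e)$. Let $e_1,\dots,e_m$ be non-overlapping segments contained in edges of $u$, and give them the weights of these edges. We claim that
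\begin{equation}\label{variation}
\sum_{l=1}^m w_{e_l}|f(e_l)|\le c(R)\|\Phi\|\qquad\text{if all }|p_k|,|b_k|\le R .
\end{equation}
For the proof, choose affine functions which vanish at the endpoints of the $e_l$ and are non-constant on each edge of $u$, and add a small multiple of the sum of their absolute values to $u$. Then each $e_l$ becomes a union of edges, with unchanged weight. The left side of \eqref{variation} is now at most $|\Phi|(P,\R^4)$, for a polytope $P\subset(2R+1)B^4$.

Next, let $u,u'$ be polyhedral functions which agree outside a bounded set. After a common subdivision of the edges, the difference of their weights consists of finitely many segments $e$ with real weights $z_e$. We claim that
\begin{equation}\label{null}
\sum_e z_ef(e)=\sum_ez_e\int_e\langle A\tau_e,\tau_e\rangle\,d\lambda_e .
\end{equation}
The convex hull $D$ of the slopes is the same for $u$ and $u'$. Replace the corresponding polytopes by their convex hulls $P,P'$ with $D\times\{-s\}$, where $s$ is large. Then still $u_P=u$ and $u_{P'}=u'$, and $h_P=h_{P'}$ outside the cone generated by a compact subset of $\R^3\times\{1\}$. By \eqref{poly} and the additivity of $f_2$, the left side of \eqref{null} equals $\psi^\pm_A(P)-\psi^\pm_A(P')$. Since $u_{-P}=u_{-P'}$, this is $\varphi_A(u)-\varphi_A(u')$, and \eqref{edges} gives the claim.

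\smallskip
{\it Step 2: Smoothing.} Let $\rho$ be a smooth probability density on $\R^3$ with support in $B^3$. For a unit vector $\tau$, let $G_\tau$ be the function which vanishes on $\tau^\perp$ and satisfies $f([x,x+s\tau])=G_\tau(x+s\tau)-G_\tau(x)$ for $s>0$. It is continuous in $(x,\tau)$. The derivative $a(x,\tau)$ of $G_\tau*\rho$ in direction $\tau$ is continuous, smooth in $x$, even in $\tau$, and
$$
\int_ea(x,\tau_e)\,\lambda_e(dx)=\int f(e-z)\rho(z)\,dz .
$$
Let $b(x,\cdot)$ be the $2$-homogeneous extension of $\tau\mapsto a(x,\tau)-\langle(A*\rho)(x)\tau,\tau\rangle$. Averaging \eqref{null} over translations, we obtain
\begin{equation}\label{null2}
\sum_ez_e\int_eb(x,\tau_e)\,\lambda_e(dx)=0 .
\end{equation}

Let $x^0\in\R^3$, let $y,z$ be linearly independent, and let $\nu$ be a unit normal of the plane $H=x^0+\operatorname{lin}\{y,z\}$. Denote by $N$ the norm with unit ball $\conv\{\pm y,\pm z,\pm\nu\}$. We apply \eqref{null2} to $u=\max\{1,N(\cdot-x^0)\}$ and $u'=N(\cdot-x^0)$. We apply it again after adding $\frac12|\langle\nu,\cdot-x^0\rangle|$ to both functions, and subtract. This addition changes only the weights of segments in $H$, and it increases them by the jump of the gradient of the restriction to $H$. Hence
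\begin{equation}\label{hat}
\sum_e j_e\int_eb(x,\tau_e)\,\lambda_e(dx)=0,
\end{equation}
where $e$ runs through the creases of $v=(u-u')|_H$ and $j_e$ is the signed jump of $\nabla v$ across $e$. The graph of $v$ is a pyramid over the parallelogram $x^0+\conv\{\pm y,\pm z\}$. We have $j_e=|e|/|y\times z|$ on the four sides and $j_e=-2|e|/|y\times z|$ on the four half-diagonals, where $|e|$ is the length. Replacing $y,z$ by $ry,rz$ and letting $r\to0$, we find
$$
b(x^0,y+z)+b(x^0,y-z)=2b(x^0,y)+2b(x^0,z).
$$
By the Jordan--von Neumann argument, a continuous function with this property is a quadratic form. Thus $b(x,\tau)=\langle B(x)\tau,\tau\rangle$ with a smooth symmetric matrix function $B$.

In orthonormal coordinates on $H$, equation \eqref{hat} now says that
$$
\int_Hv\,(\partial_2^2B_{11}-2\partial_1\partial_2B_{12}+\partial_1^2B_{22})=0 .
$$
Since $v\ge0$ can have arbitrarily small support, the bracket vanishes on every plane $H$. Integration by parts gives $\int B:\cof(\nu\nu^T,\nabla^2v)\,dx=0$ for all $\nu$ and all smooth $v$ with compact support. The matrices $\nu\nu^T$ span the symmetric matrices. So, with $\tilde A=A*\rho+B$, we have
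\begin{equation}\label{gauge}
a(x,\tau)=\langle\tilde A(x)\tau,\tau\rangle,\qquad\int\tilde A:W\,dx=\int(A*\rho):W\,dx\quad\text{for }W\in\cW .
\end{equation}

\smallskip
{\it Step 3: Bounds for $\tilde A$.} Averaging \eqref{variation} over translations and refining the segments, we get
$$
\sum_ew_e\int_{e\cap Q}|a(x,\tau_e)|\,\lambda_e(dx)\le c(R+\!R)\|\Phi\|
$$
for polyhedral functions with coefficients bounded by $R$. Let $u$ be smooth and convex with $\nabla u(Q)\subset3Q$ and, without loss of generality, $u(0)=0$. On $Q$, it is a limit of such polyhedral functions, with an absolute $R$. We use \eqref{edges} and the continuity of $\int\gamma\tilde A:dY_u$, for continuous $|\gamma|\le1$ supported in the interior of $Q$. This yields
\begin{equation}\label{smoothbound}
\int_Q|\tilde A:\cof\nabla^2u|\,dx\le c'\|\Phi\|
\end{equation}
with an absolute constant $c'$.

Assume now that $\nabla u(Q)\subset2Q$ and $X=\nabla^2u>0$ on $Q$. Put $Y=\cof X$ and $\hat A=Y^{1/2}\tilde AY^{1/2}$. Divide $Q$ into small cubes $C$. At the centre of $C$, choose a unit vector $\theta$ with $|\langle\hat A\theta,\theta\rangle|=\|\hat A\|$ and put $\xi_C=X^{1/2}\theta$. At this point, we have
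\begin{equation}\label{centre}
\tilde A:Y=\tr\hat A,\qquad\tilde A:\cof(X,\xi_C\xi_C^T)=\tr\hat A-\langle\hat A\theta,\theta\rangle .
\end{equation}
Let $0\le\chi_C\le1$ be smooth with support in the interior of $C$. If the cubes are small and $n$ is large, then
$$
u_n=u-\frac1{2n^2}\sum_C\chi_C\cos(n\langle\xi_C,\cdot\rangle)
$$
is convex, $\nabla u_n(Q)\subset3Q$, and on $C$
$$
\cof\nabla^2u_n=Y+\tfrac12\chi_C\cos(n\langle\xi_C,\cdot\rangle)\cof(X,\xi_C\xi_C^T)+O(1/n).
$$
We apply \eqref{smoothbound} to $u$ and $u_n$, and let first $n\to\infty$ and then $\chi_C\uparrow1$. We obtain $\sum_C\int_C|\tilde A:\cof(X,\xi_C\xi_C^T)|\,dx\le2\pi c'\|\Phi\|$. As the cubes shrink, \eqref{centre}, \eqref{smoothbound} and uniform continuity give
\begin{equation}\label{normbound}
\int_Q\|Y^{1/2}\tilde AY^{1/2}\|\,dx\le(2\pi+1)c'\|\Phi\| .
\end{equation}

By mollifying, adding a small multiple of $|x|^2$ and using Fatou's lemma, we extend \eqref{normbound} to all convex $u$ with $\partial u\subset Q$, where $Y=\cof\nabla^2u$. If $-Y\le W\le Y$, then $W=Y^{1/2}TY^{1/2}$ with $\|T\|\le1$, and hence $|\tilde A:W|\le3\|Y^{1/2}\tilde AY^{1/2}\|$. By \eqref{gauge},
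$$
\int(A*\rho):W\,dx\le3(2\pi+1)c'\|\Phi\|
$$
for all admissible $W$. Finally, we let the support of $\rho$ shrink to the origin.
\end{proof}

\section{Functionals with large local extensions}

The aim of this section is the following result.

\begin{prop}\label{large}
$L(A)$ is unbounded on the set of fields $A$ which satisfy $|\varphi_A(u)|\le1$ whenever $\partial u\subset B^3$.
\end{prop}

For the proof, we compare $\varphi_A$ with various functionals on $\cK^3$. A {\it majorant} is a continuous, monotone, translation invariant and $2$-homogeneous function $F:\cK^3\to[0,\infty)$. Let $\cA(F,\varepsilon)$ be the set of fields $A$ with
\begin{equation}\label{class}
|\varphi_A(u)|\le F(K)+\varepsilon(\diam K)^2\qquad\text{whenever }\partial u\subset K ,
\end{equation}
and put
$$
\Lambda(F)=\inf_{\varepsilon>0}\ \sup\{L(A):A\in\cA(F,\varepsilon)\}\in[0,\infty].
$$
It is sufficient to check inequalities like \eqref{class} for {\it normalized} pairs $(u,K)$, that is, for $\partial u\subset K$, $0\in K$, $\diam K=1$ and $u(0)=0$. These pairs form a compact set.

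The two important majorants are $S(K)=V(K,K,Q)$ and $V_3(K)^{2/3}$. The second is the smaller one, by Minkowski's inequality. Nevertheless, we shall show that $\Lambda(V_3^{2/3})\ge\Lambda(S)$. The gap between the two majorants will then be used to increase $L$, and this will force $\Lambda(S)=\infty$.

We begin with an inequality for mixed volumes.

\begin{lemma}\label{cut}
Let $x_i\in\R^3$ be finitely many distinct points, and let $M_i\subset M$ be convex bodies with $\langle m-m',x_i-x_k\rangle\ge0$ for all $m\in M_i$, $m'\in M_k$. If $\partial u\subset K$, then
$$
\sum_iV(\partial u(x_i),\partial u(x_i),M_i)\le V(K,K,M).
$$
\end{lemma}

\begin{proof}
The bodies $K_i=\{p\in K:\langle p,x_i\rangle-u(x_i)\ge\langle p,x_k\rangle-u(x_k)\text{ for all }k\}$ cover $K$, and $\partial u(x_i)\subset K_i$. For $t\ge0$ and $i\ne k$, the bodies $K_i+tM_i$ and $K_k+tM_k$ are separated by a plane orthogonal to $x_i-x_k$. Hence $\sum_iV_3(K_i+tM_i)\le V_3(K+tM)$, with equality for $t=0$. Compare the derivatives at $t=0$ and use the monotonicity of mixed volumes.
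\end{proof}

Next, we explain how small copies of a field are combined. A {\it pattern} consists of finitely many distinct points $x_i$ in the interior of $Q$, vectors $p_i$, numbers $b_i$ and matrices $g_i\in GL(3)$, with two properties. First, $p_i+g_iQ\subset Q$. Second, the functions
$$
c_i(x)=b_i+\langle p_i,x-x_i\rangle+h_{g_iQ}(x-x_i)
$$
satisfy $c_k(x_i)<b_i$ for $k\ne i$. The {\it mass} of the pattern is $m=\sum_i|\det g_i|$. For fields $A,W$, a convex function $v$ and $r>0$, we put $y_i=g_i^T(x-x_i)/r$ and
\begin{align*}
A_r(x)&=\sum_ir^{-1}g_iA(y_i)g_i^T,\qquad W_r(x)=\sum_ir^{-2}(\det g_i)^2g_i^{-T}W(y_i)g_i^{-1},\\
v_r(x)&=\max_i\big(b_i+\langle p_i,x-x_i\rangle+rv(y_i)\big).
\end{align*}

\begin{lemma}\label{copies}
Let a pattern of mass $m$ be given.

{\rm (a)} Let $W$ be admissible, with a convex function $v$ satisfying $v(0)=0$. For small $r$, the fields $A_r$ and $W_r$ have $L^1$-norm $O(r)$ and are supported within distance $O(r)$ of the points $x_i$. The field $W_r$ is admissible with the function $v_r$. We have $v_r\le\max_ic_i$, $v_r(x_i)=b_i$ and
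$$
\int A_r:W_r\,dx=m\int A:W\,dx .
$$

{\rm (b)} Let $F,F'$ be majorants, $A_0$ a field and $0\le\theta<\theta'$. Suppose that
\begin{equation}\label{hyp}
|\varphi_{A_0}(u)|+\sum_i|\det g_i|\,F(g_i^{-1}\partial u(x_i))\le F'(K)+\theta(\diam K)^2
\end{equation}
whenever $\partial u\subset K$. Then there is $\varepsilon>0$ such that, for each $A\in\cA(F,\varepsilon)$, we have $A_0+A_r\in\cA(F',\theta')$ for all sufficiently small $r$.

{\rm (c)} If \eqref{hyp} holds with $A_0=0$ and $\theta=0$, then $\Lambda(F')\ge m\Lambda(F)$.
\end{lemma}

\begin{proof}
(a) Since $v\le h_Q$, the $i$th function in the definition of $v_r$ is at most $c_i$. It takes the value $b_i$ at $x_i$, and its subgradients lie in $p_i+g_iQ\subset Q$. Hence it equals $v_r$ in a neighbourhood of $x_i$ which does not depend on $r$. Its Hessian is $r^{-1}g_i\nabla^2v(y_i)g_i^T$. The assertions now follow from $\cof(gXg^T)=(\det g)^2g^{-T}(\cof X)g^{-1}$ and a change of variables.

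(b) The same change of variables gives, first for smooth $u$ and then by continuity for all $u$,
$$
\varphi_{A_r}(u)=\sum_i|\det g_i|\,\varphi_A(u^{i,r}),\qquad u^{i,r}(y)=r^{-1}u(x_i+rg_i^{-T}y).
$$
Choose $\varepsilon$ with $\varepsilon\sum_i|\det g_i|\,\|g_i^{-1}\|^2<\theta'-\theta$, and let $A\in\cA(F,\varepsilon)$. If the assertion fails, there are $r_n\to0$ and normalized pairs $(u_n,K_n)\to(u,K)$ with $|\varphi_{A_0+A_{r_n}}(u_n)|>F'(K_n)+\theta'$. Let $\gamma>0$. Limits of subgradients are subgradients. So, for large $n$, the subgradients of $u_n^{i,r_n}$ at points of $Q$ lie in $g_i^{-1}((\partial u(x_i)+\gamma B^3)\cap K_n)$. Therefore,
$$
\limsup_{n\to\infty}|\varphi_A(u_n^{i,r_n})|\le F\big(g_i^{-1}(\partial u(x_i)+\gamma B^3)\big)+\varepsilon\|g_i^{-1}\|^2 .
$$
Letting $\gamma\to0$ and using \eqref{hyp}, we arrive at a contradiction.

(c) This follows from (a) and (b).
\end{proof}

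\begin{lemma}\label{reset}
$\Lambda(V_3^{2/3})\ge\Lambda(S)$.
\end{lemma}

\begin{proof}
For a finite set $\cM\subset\cK^3$, let $F_\cM(K)=\min_{M\in\cM}V(K,K,M)$. Throughout the proof, $\eta\in(0,1)$ is arbitrary.

\smallskip
{\it Step 1: Boxes.} Let $\cD$ be a finite set of positive diagonal matrices of determinant $1$ with $I\in\cD$, and write $F_\cD$ for the majorant belonging to $\{DQ:D\in\cD\}$. We show by induction on the cardinality of $\cD$ that $\Lambda(F_\cD)\ge\Lambda(S)$. For $\cD=\{I\}$, we have $F_\cD=S$.

Otherwise, choose $D_0\in\cD\setminus\{I\}$. We use the diagonal matrix $\Delta(X)$ defined in the appendix. By Lemma \ref{chol}(a), there is a rotation $\vartheta$ with $\Delta(\vartheta^TD_0\vartheta)=I$. Put $D'=\Delta(\vartheta^TD\vartheta)$ for $D\in\cD$. Since $I'=D_0'=I$, the set $\cD'=\{D':D\in\cD\}$ has fewer elements than $\cD$.

Let $H=\diag(t,t^2,t^3)$ with small $t>0$. Let $x_i$ be the points of $\vartheta H\Z^3\cap(1-\eta)Q$, and put
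$$
p_i=x_i,\qquad b_i=|x_i|^2/2,\qquad g_i=g=(1-\eta)\vartheta H .
$$
For $z=x_i-x_k\ne0$ and $D\in\cD$, Lemma \ref{chol}(b) gives
\begin{equation}\label{voronoi}
\langle Dz,z\rangle>2h_{gD'Q}(z).
\end{equation}
Since $c_k(x_i)=b_i-|z|^2/2+h_{gQ}(z)$, the case $D=I$ shows that we have a pattern for small $t$. Its mass tends to $(1-\eta)^6$ as $t\to0$.

For each $D\in\cD$ and small $t$, the bodies $M_i=Dx_i+gD'Q$ lie in $DQ$. By \eqref{voronoi}, they satisfy the assumption of Lemma \ref{cut}. Hence, if $\partial u\subset K$,
$$
\sum_i|\det g|\,F_{\cD'}(g^{-1}\partial u(x_i))\le\sum_iV(\partial u(x_i),\partial u(x_i),gD'Q)\le V(K,K,DQ).
$$
We take the minimum over $D$ and apply Lemma \ref{copies}(c). Letting $t\to0$ and $\eta\to0$, we get $\Lambda(F_\cD)\ge\Lambda(F_{\cD'})\ge\Lambda(S)$.

\smallskip
{\it Step 2: General bodies.} Let $\cM$ be a finite set of bodies of volume greater than $1$. By Lemma \ref{boxes}, there is $n$ such that each $M\in\cM$ contains lexicographically ordered boxes $M_i$, $i\in\{1,\dots,n\}^3$, of volume $n^{-3}$. Each $M_i$ is a translate of $n^{-1}DQ$ for a positive diagonal matrix $D$ of determinant $1$. Let $\cD$ consist of $I$ and all matrices which occur in this way. Put $x_i=(si_1,s^2i_2,s^3i_3)$. For small $s>0$, these points lie in the interior of $Q$, and the boxes in each $M\in\cM$ satisfy the assumption of Lemma \ref{cut}.

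Divide $Q$ into $n^3$ cubes $p_i+n^{-1}Q$, numbered in the natural way. There is a sum $u_0$ of three piecewise linear convex functions, each of one coordinate, with $\partial u_0(x_i)=p_i+n^{-1}Q$. Put $b_i=u_0(x_i)$ and $g_i=g=(1-\eta)n^{-1}I$. For $k\ne i$, we have
$$
c_k(x_i)<u_0(x_k)+h_{\partial u_0(x_k)}(x_i-x_k)\le b_i .
$$
Thus we have a pattern of mass $(1-\eta)^3$. For $M\in\cM$ and $\partial u\subset K$,
$$
\sum_i|\det g|\,F_\cD(g^{-1}\partial u(x_i))\le\sum_iV(\partial u(x_i),\partial u(x_i),M_i)\le V(K,K,M).
$$
Lemma \ref{copies}(c) and Step 1, with $\eta\to0$, yield $\Lambda(F_\cM)\ge\Lambda(S)$.

\smallskip
{\it Step 3.} For each $K$, the infimum of $V(K,K,M)$ over the bodies $M$ of volume greater than $1$ is at most $V_3(K)^{2/3}$. This is seen by taking dilates of $K+tB^3$, since $V(K,K,K+tB^3)\le V_3(K+tB^3)$. By compactness, for each $\varepsilon>0$ there is a finite set $\cM$ as in Step 2 with $F_\cM\le V_3^{2/3}+\varepsilon\diam^2$. Then $\cA(F_\cM,\varepsilon)\subset\cA(V_3^{2/3},2\varepsilon)$, and the lemma follows.
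\end{proof}

We now introduce the field which fits into the gap between $V_3^{2/3}$ and $S$. Fix a smooth function $\chi\not\equiv0$ with $0\le\chi\le1$ and support in the interior of $Q$. Let $E=e_1e_2^T+e_2e_1^T$, and let $\kappa$ be the constant from Lemma \ref{matrix}. From now on, we denote the coordinates of $x$ by $x^1,x^2,x^3$. For $N\ge1$, put
$$
A_0(x)=\kappa\,\chi(x)\cos(Nx^3)\,E .
$$

\begin{lemma}\label{gain}
There is a constant $c_1$, depending only on $\chi$, such that for $\partial u\subset K$
$$
|\varphi_{A_0}(u)|+\int_Q(\det\nabla^2u)^{2/3}\,dx\le S(K)+\frac{c_1}N(\diam K)^2 .
$$
\end{lemma}

\begin{proof}
We may assume that $(u,K)$ is normalized and, by mollification and Fatou's lemma, that $u$ is smooth. If $S(K)=0$, then $\dim K\le1$ and the left side vanishes. Otherwise, put $s=S(K)/V(K,Q,Q)$. The Aleksandrov--Fenchel inequalities $V(K,Q,Q)^2\ge S(K)$ and $S(K)^2\ge V(K,Q,Q)V_3(K)$ give
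$$
s\le V(K,Q,Q)\le1,\qquad s^2\le S(K),\qquad V_3(K)\le sS(K).
$$
With $X=\nabla^2u$, and since $x\mapsto sx+2\nabla u(x)$ is injective,
\begin{align*}
\int_Q\det(sI+2X)\,dx&\le V_3(sQ+2K)\\
&=s^3+6s^2V(K,Q,Q)+12sS(K)+8V_3(K)\le27sS(K).
\end{align*}
Lemma \ref{matrix} therefore yields
\begin{equation}\label{deficit}
2\kappa\int_Q\|\cof(X-sI)\|\,dx+\int_Q(\det X)^{2/3}\,dx\le S(K).
\end{equation}
We have $(\cof X)_{12}=(\cof(X-sI))_{12}-sX_{12}$. Hence $|\varphi_{A_0}(u)|$ exceeds the first term in \eqref{deficit} by at most $2\kappa$ times the absolute value of
$$
\int\chi\cos(Nx^3)\,\partial_1\partial_2u\,dx=-\frac1N\int\sin(Nx^3)\,\partial_3(u\,\partial_1\partial_2\chi)\,dx .
$$
Since $|u|\le1$ and $|\nabla u|\le1$ on $Q$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
It suffices to show $\Lambda(S)=\infty$, because the fields in $\cA(S,1)$ satisfy $|\varphi_A(u)|\le S(B^3)+4$ for $\partial u\subset B^3$. Assume that $\Lambda(S)<\infty$, and let $\delta,\eta,\theta\in(0,1)$. We choose further parameters in the order $N,\mu,t,\varepsilon,A,r$.

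\smallskip
{\it Step 1: A test field.} Let $v_0=N^{-2}\chi\cos(Nx^3)$ and $W_0=\cof(E,\nabla^2v_0)\in\cW$. Explicitly,
$$
W_0=\begin{pmatrix}0&-\partial_3^2v_0&\partial_2\partial_3v_0\\-\partial_3^2v_0&0&\partial_1\partial_3v_0\\\partial_2\partial_3v_0&\partial_1\partial_3v_0&-2\partial_1\partial_2v_0\end{pmatrix}=\chi\cos(Nx^3)E+O(1/N).
$$
Put $c_0=\frac\kappa2\int\chi^2dx>0$. We fix $N$ so large that $c_1/N<\theta$, $\int A_0:W_0\,dx\ge c_0$ and
\begin{equation}\label{dom1}
\pm\delta W_0\le\diag(1,4\delta^2,4\delta^2)=\cof\diag(4\delta^2,1,1).
\end{equation}
Since $W_0$ is bounded and $(W_0)_{11}=0$, we can fix $\mu>0$ with
\begin{equation}\label{dom2}
\pm\delta W_0\le\diag(16\delta^4,4\delta^2\mu,4\delta^2\mu)=\cof\diag(\mu,4\delta^2,4\delta^2).
\end{equation}

\smallskip
{\it Step 2: The upper bound.} Let $H=\diag(t,t^2,t^2)$ with $0<t<\eta$. Let $x_i$ be the points of $H\Z^3\cap(1-\eta)Q$, and put
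$$
p_i=x_i,\qquad b_i=|x_i|^2/2+t^4,\qquad g_i=g=(1-\eta)H .
$$
This is a pattern, because $2h_{gQ}(z)<|z|^2$ for $z\in H\Z^3\setminus\{0\}$. Its mass $m$ tends to $(1-\eta)^6$ as $t\to0$. We claim that, for all small $t$ and all normalized pairs,
\begin{equation}\label{upper}
|\varphi_{A_0}(u)|+\sum_i(\det g)^{1/3}V_3(\partial u(x_i))^{2/3}\le S(K)+\theta .
\end{equation}
Suppose that this fails for $t_n\to0$ and normalized pairs $(u_n,K_n)\to(u,K)$. For a continuous function $\gamma>0$ on $Q$, the inequality between the arithmetic and geometric means bounds the sum in \eqref{upper} by
$$
\frac13\sum_i(\det g)\,\gamma(x_i)^2+\frac23\int_Q\gamma^{-1}\,d\MA(u_n).
$$
The upper limit of this expression is at most $\frac13\int_Q\gamma^2dx+\frac23\int_Q\gamma^{-1}d\MA(u)$. By Lusin's theorem, the same bound holds for Borel functions $\gamma$ between two positive constants. For $\alpha>0$, take $\gamma=1/\alpha$ on a Lebesgue null set carrying the singular part of $\MA(u)$, and $\gamma=\min\{(\det\nabla^2u+\alpha)^{1/3},1/\alpha\}$ elsewhere. As $\alpha\to0$, we obtain the bound $\int_Q(\det\nabla^2u)^{2/3}dx$. This contradicts Lemma \ref{gain}, and \eqref{upper} is proved.

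Inequality \eqref{upper} is \eqref{hyp} for $F=V_3^{2/3}$ and $F'=S$. Let $\varepsilon$ be given by Lemma \ref{copies}(b), with $\theta'=2\theta$. By Lemma \ref{reset}, there are $A\in\cA(V_3^{2/3},\varepsilon)$ and an admissible $W$, with a convex function $v$ satisfying $v(0)=0$, such that $\int A:W\,dx\ge\Lambda(S)-\eta$. For small $r$, we have
\begin{equation}\label{member}
A_0+A_r\in\cA(S,2\theta).
\end{equation}

\smallskip
{\it Step 3: The lower bound.} We show that $(1+5\delta^2)^{-2}(\delta W_0+W_r)$ is admissible, if $t$ was chosen small enough and $r$ is small. Let $q$ be the convex function on $\R$ which equals $s^2/2$ for $|s|\le\frac12$ and has slopes $\pm\frac12$ outside this interval. Let $a$ run through the first coordinates of the points $x_i$, and put
$$
w(x)=\max_a\Big(\frac{a^2}2+a(x^1-a)+\frac t2|x^1-a|\Big)+q(x^2)+q(x^3).
$$
Then $\partial w\subset Q$ and $w(x_i)=|x_i|^2/2<b_i$. For $x\in Q$ and $z=x-x_i$, we have
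$$
c_i(x)-w(x)\le t^4-\frac{\eta t}2|z^1|+\sum_{l=2}^3\frac{t^2|z^l|-|z^l|^2}2\le\frac54t^4-\frac{\eta t}2|z^1| .
$$
Let $T\subset\R$ be the set of points within distance $3t^3/\eta$ of one of the numbers $a$. Then $v_r\le\max_ic_i<w$ at all $x\in Q$ with $x^1\notin T$. The measure $|T|$ is $O(t^2/\eta)$, so we may assume that $t$ was chosen with $\mu|T|\le\delta^2/2$. Let $\zeta$ be a convex $C^1$ function on $\R$ with $\zeta'(s)=\mu\int_0^s{\bf 1}_T$, and define
$$
U(x)=\max\{w(x),v_r(x)\}+4\delta^2\big(q(x^1)+q(x^2)+q(x^3)\big)+\zeta(x^1).
$$
Then $U$ is convex and $\partial U\subset(1+5\delta^2)Q$.

At almost every $x\in Q$ with $x^1\notin T$, we have $\nabla^2U\ge\diag(4\delta^2,1,1)$ and $W_r=0$. At almost every $x\in Q$ with $x^1\in T$, we have
$$
\nabla^2U\ge\nabla^2\max\{w,v_r\}+\diag(\mu,4\delta^2,4\delta^2).
$$
Moreover, $v_r(x_i)>w(x_i)$ with a difference independent of $r$, so $\max\{w,v_r\}=v_r$ near the support of $W_r$. From \eqref{dom1}, \eqref{dom2}, Lemma \ref{copies}(a) and the superadditivity of $\cof$, we get
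$$
\pm(\delta W_0+W_r)\le\cof\nabla^2U\qquad\text{almost everywhere in }Q .
$$
The function $U/(1+5\delta^2)$ thus shows the asserted admissibility.

\smallskip
{\it Step 4: Conclusion.} The integrals of $A_0:W_r$ and $A_r:W_0$ are $O(r)$. Hence
$$
(1+5\delta^2)^2L(A_0+A_r)\ge c_0\delta+m(\Lambda(S)-\eta)-O(r).
$$
We use \eqref{member} and let $r\to0$, $t\to0$, $\eta\to0$ and $\theta\to0$, in this order. The result is
$$
(1+5\delta^2)^2\Lambda(S)\ge\Lambda(S)+c_0\delta .
$$
Since $c_0>0$ does not depend on $\delta$, this is false for small $\delta$. Therefore, $\Lambda(S)=\infty$.
\end{proof}

\section{Mixed volumes and higher dimensions}

The density statement in Theorem \ref{main}(b) will follow from a simple observation on mixed volumes. It also answers a question in \cite[Section 7]{W2}.

\begin{lemma}\label{mixed}
For $1\le j\le d-1$ and arbitrary $M_{j+1},\dots,M_d\in\cK^d$, the functional $K\mapsto V(K[j],M_{j+1},\dots,M_d)$ is local.
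\end{lemma}

\begin{proof}
Let $\Phi^{(0)}_{j,d-j}$ be the mixed measure from the translative formula for the curvature measure of order $0$ (see \cite[Sections 5.2 and 6.4]{SW}). It is weakly continuous, translation covariant in each argument and locally determined, and the total mass of $\Phi^{(0)}_{j,d-j}(K,-M;\cdot)$ is $\binom djV(K[j],M[d-j])$. Hence $\Phi^{(0)}_{j,d-j}(K,-M;\cdot\times\R^d)$ is a local extension of this functional of $K$. By polarization, $V(K[j],M_{j+1},\dots,M_d)$ is a linear combination of such functionals, with Minkowski sums of the $M_i$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Mixed volumes span a dense subspace of $\Val_j$, by Alesker's solution of McMullen's conjecture \cite{Al01}. The even and odd parts of a local functional are local. So Lemma \ref{mixed} shows that the local functionals are dense in $\Val_j^\pm$.

The kernels with total mass in $\Val_j^\pm$ form a closed subspace of $\Curv_j$. By the open mapping theorem, the total mass map from this subspace to $\Val_j^\pm$ is either onto and open, or its image is of first category. It remains to exclude that it is onto.

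Suppose that it is onto for $d=4$, $j=2$ and one of the two signs. Then each $\psi\in\Val_2^\pm(\R^4)$ has a local extension with $\|\Phi\|\le C\|\psi\|$, for a fixed $C$. For $K\subset B^4$, we have $\partial u_K\subset B^3$. So the fields $A$ in Proposition \ref{large} satisfy $\|\psi_A^\pm\|\le2$, and Proposition \ref{necessary} gives $L(A)\le2cC$ for all of them. This contradicts Proposition \ref{large}.

Now let $\varphi\in\Val_j^\pm(\R^d)$ be non-local. For $K\in\cK^{d+1}$, let $K|\R^d$ be the projection and $K_t=\{x\in\R^d:(x,t)\in K\}$. With $\varphi(\emptyset)=0$, define
$$
\varphi'(K)=\varphi(K|\R^d),\qquad\varphi''(K)=\int_\R\varphi(K_t)\,dt .
$$
Then $\varphi'\in\Val_j^\pm(\R^{d+1})$ and $\varphi''\in\Val_{j+1}^\pm(\R^{d+1})$. The continuity of $\varphi''$ follows by dominated convergence: along a convergent sequence of bodies, for all but at most two values of $t$, the sections converge or are eventually empty. If $\varphi'$ had a local extension $\Phi'$, then
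$$
(K,\beta)\mapsto\Phi'(K\times\{0\},\beta\times\R)
$$
would be a local extension of $\varphi$. If $\varphi''$ had a local extension $\Phi''$, then
$$
(K,\beta)\mapsto\Phi''(K\times[0,2],\beta\times\R)-\Phi''(K\times[0,1],\beta\times\R)
$$
would be one, since $\varphi''(K\times[0,s])=s\varphi(K)$. Thus $\varphi'$ and $\varphi''$ are non-local. Starting from $(d,j)=(4,2)$, these two operations reach all pairs with $2\le j\le d-2$.
\end{proof}

\section{Appendix}

We prove the three elementary lemmas which were used in Section 5. By completing squares, a positive definite matrix $X$ has a unique representation
$$
\langle Xz,z\rangle=d_1z_1^2+d_2(z_2+\alpha z_1)^2+d_3(z_3+\beta z_1+\gamma z_2)^2 .
$$
We put $\Delta(X)=\diag(d_1,d_2,d_3)$, so that $\det\Delta(X)=\det X$. Part (a) of the first lemma is a form of the geometric mean decomposition known in linear algebra.

\begin{lemma}\label{chol}
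Let $X$ be positive definite.

{\rm (a)} If $\det X=1$, there is a rotation $\vartheta$ with $\Delta(\vartheta^TX\vartheta)=I$.

{\rm (b)} If $\eta\in(0,1)$ and $t>0$ is small enough, then
$$
\langle Xz,z\rangle>(1-\eta)\sum_{l=1}^3d_lt^l|z_l|\qquad\text{for all }z\in\diag(t,t^2,t^3)\Z^3\setminus\{0\}.
$$
\end{lemma}

\begin{proof}
(a) As $1$ lies between the extreme eigenvalues, there is a unit vector $f_3$ with $\langle Xf_3,f_3\rangle=1$. The quadratic form $z\mapsto\min_s\langle X(z+sf_3),z+sf_3\rangle$ on $f_3^\perp$ has determinant $1$, so it takes the value $1$ at a unit vector $f_2$. In a positive orthonormal basis $f_1,f_2,f_3$, we get $d_3=d_2=1$ and hence $d_1=1$.

(b) Let $k$ be the first index with $z_k\ne0$. Then $|z_k|\ge t^k$, and so $d_kt^k|z_k|\le d_kz_k^2\le\langle Xz,z\rangle$. For $l>k$ and $t\le1$, we have $t^l|z_l|\le t|z_k||z_l|\le t|z|^2$. Thus the sum is at most $(1+O(t))\langle Xz,z\rangle$, uniformly in $z$.
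\end{proof}

The next lemma is the discrete version of Knothe's map \cite{Kno}. A {\it box} is a product of compact intervals. Boxes $M_i\subset\R^k$, $i\in\{1,\dots,n\}^k$, are {\it lexicographically ordered} if the following holds. Whenever $l$ is the first place in which $i$ and $i'$ differ and $i_l<i_l'$, we have $m_l<m_l'$ for all $m\in M_i$, $m'\in M_{i'}$.

\begin{lemma}\label{boxes}
Let $M\subset\R^k$ be a convex body with $V_k(M)>a>0$. For all large $n$, it contains $n^k$ lexicographically ordered boxes, each of volume $an^{-k}$.
\end{lemma}

\begin{proof}
For $k=1$, this is clear. For $k>1$, choose $a'$ with $a<a'<V_k(M)$. There are finitely many prisms $J_l\times D_l\subset M$ of total volume greater than $a'$, where the $J_l$ are disjoint compact intervals and the $D_l\subset\R^{k-1}$ are convex bodies of volume $v_l>0$. The interval $J_l$ contains at least $n|J_l|v_l/a'-1$ disjoint compact intervals of length $a'/(nv_l)$. For large $n$, we thus find $n$ such intervals altogether, and we number them from left to right. Now apply the induction hypothesis to each $D_l$, with $v_la/a'$ in place of $a$, and form products.
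\end{proof}

\begin{lemma}\label{matrix}
There is $\kappa>0$ such that, for all $s>0$ and all positive semidefinite matrices $X$ of size $3$,
$$
2\kappa\|\cof(X-sI)\|\le\frac{\det(sI+2X)}{27s}-(\det X)^{2/3}.
$$
\end{lemma}

\begin{proof}
By homogeneity, we may assume $s=1$. For the eigenvalues $t_k$ of $X$, put $a_k=(1+2t_k)/3$ and $b_k=t_k^{2/3}$. There is an absolute constant $c>0$ with $a_k(a_k-b_k)\ge c(t_k-1)^2$. Indeed, the quotient $a_k(a_k-b_k)/(t_k-1)^2$ is positive and continuous on $[0,\infty)\setminus\{1\}$ and has positive limits at $1$ and at $\infty$. The right side of the assertion is $G=a_1a_2a_3-b_1b_2b_3$. It is at least $(a_1-b_1)a_2a_3$ and at least $(a_2-b_2)a_1a_3$. Multiplying these bounds, we get
$$
G\ge c\,a_3\,|t_1-1|\,|t_2-1|\ge\frac c3\,|t_1-1|\,|t_2-1| .
$$
The same holds for the other two pairs of indices. Since the products $(t_k-1)(t_l-1)$, $k<l$, are the eigenvalues of $\cof(X-I)$, we can take $\kappa=c/6$.
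\end{proof}

\end{document}
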